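\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}

\title{The Spanning Ratio of the Directed $\Theta_k$-Graph:\\ Tight to Third Order, and Bounded for $k=5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The directed Theta-$k$ graph $\vec\Theta_k(P)$ of a finite set $P\subset\mathbb R^2$ joins each point to a nearest point in each of $k$ cones of angle $\theta=2\pi/k$. Its worst-case spanning ratio $\rho_k$ has been determined for $k=6$, where it is $5$ (Bose, De Carufel, Hill and Stuart, SoCG 2026), and for no other $k\ge4$. We prove upper and lower bounds that match through the third order as $k\to\infty$:
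\[
\rho_k=1+\theta+\gamma\theta^2+\beta\theta^3+o(\theta^3),
\]
where $\gamma$ and $\beta$ are explicit and depend only on $k\bmod 4$. For large $k$ this improves both the upper and the lower bound in every residue class. We also prove $\rho_5\le 6000$. This settles the last open case of the question of which directed Theta-graphs are spanners: they are spanners exactly when $k\ge4$.
\end{abstract}

\section{Introduction}

A geometric graph has points of the plane as its vertices, and each edge is weighted by its Euclidean length. Its \emph{spanning ratio} is the largest factor by which a shortest path exceeds the distance between its endpoints. A family of graphs with bounded spanning ratio is a family of \emph{spanners}. Among the oldest such families are the Theta-graphs of Clarkson~\cite{Cl} and Keil and Gutwin~\cite{KG}. The plane around each point is divided into $k$ cones of angle $\theta=2\pi/k$, and in each cone the point sends an edge to the point with the smallest projection on the bisector. If edges may be used only in this direction, we get the graph $\vec\Theta_k(P)$, of outdegree at most $k$. We write $\rho_k$ for the supremum of its spanning ratio over all $P$.

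For $k\ge7$, the best upper bounds on $\rho_k$ come from \emph{greedy routing}, which always takes the edge in the cone containing the destination. Ruppert and Seidel~\cite{RS} proved the bound $1/(1-2\sin(\theta/2))$, and Bose, De Carufel, Morin, van Renssen and Verdonschot~\cite{BCMRV} improved it for $k\not\equiv2\pmod4$. The best lower bounds we know of are those for the undirected graph~\cite{BCMRV}. Depending on $k\bmod4$, the gap between the two has order $\theta$, $\theta^2$ or $\theta^3$. See Table~\ref{tab}.

For $k\le6$, greedy paths can be arbitrarily long compared with the distance they cover~\cite{BCD}. The Theta-3 graph is not a spanner~\cite{EM}, and $7\le\rho_4\le17$~\cite{Ba,BCHS4}. Akitaya, Biniaz and Bose~\cite{ABB} showed $4\le\rho_6\le7$. Bose, De Carufel, Hill and Stuart~\cite{BCHS6} then proved $\rho_6=5$, by playing off two paths that leave the source in adjacent cones and circle the destination in opposite senses. For $k=5$, the undirected graph has spanning ratio between $3.79$ and $5.70$~\cite{BMRV,BHO}. Those upper bounds use edges in both directions, and no finite bound on $\rho_5$ was known.

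Since the bound of~\cite{BCHS6} is optimal for six cones, we take up the other values of $k$. Theorem~\ref{thm:main} gives the expansion
\[
\rho_k=1+\theta+\gamma\theta^2+\beta\theta^3+o(\theta^3)
\]
with the constants of Table~\ref{tab}. Thus none of the greedy bounds is the true spanning ratio once $k$ is large. For large $k$ divisible by $4$, our upper bound also improves the best one known for the undirected graph. For all other large $k$, the directed ratio is strictly larger than the undirected one. Theorem~\ref{thm:five} shows that $\rho_5\le6000$, so $\rho_k$ is finite exactly when $k\ge4$. We do not obtain the exact value of $\rho_k$ for any individual $k\neq6$, and our constant for $k=5$ is probably far from the truth.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{||c c c c c||}
\hline
$k\bmod4$ & Earlier lower bound & $\gamma$ & $\beta$ & $\beta_{\rm greedy}$\\
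\hline\hline
0 & $1+\theta+\frac12\theta^2+\frac1{12}\theta^3+O(\theta^4)$ & $\frac12$ & $\frac{3\sqrt5-1}{24}\approx0.238$ & $\frac13$\\
1 & at most $1+\frac34\theta+O(\theta^2)$ & $\frac34$ & $\frac{27\sqrt5-22}{96}\approx0.400$ & $\frac{59}{96}$\\
2 & $1+\theta+O(\theta^3)$ & $1$ & $\frac{11}{24}$ & $\frac{23}{24}$\\
3 & at most $1+\frac34\theta+O(\theta^2)$ & $\frac34$ & $\frac{11}{96}$ & $\frac{59}{96}$\\
\hline
\end{tabular}
\caption{The constants of Theorem~\ref{thm:main}. The earlier upper bounds~\cite{RS,BCMRV} are $1+\theta+\gamma\theta^2+\beta_{\rm greedy}\theta^3+O(\theta^4)$.}
\label{tab}
\end{table}

The proof of Theorem~\ref{thm:main} shows that a nearly worst-case path has legs of lengths about $1,\theta,\theta^2,\theta^3$, and that it turns the same way after the first two. The last leg then starts in a second cone of the source, which gives a second path. We balance the two paths against each other. The idea of two competing paths comes from~\cite{BCHS6}, and placing vertices at far corners of empty triangles comes from~\cite{BCMRV}. For five cones we use a distance that decreases along greedy paths, as in~\cite{ABB,BCHS4}, together with an extremal form of the induction in~\cite{BCHS6}. The new step is to skip repeated loops of the greedy path and to show that each sector around the destination can be entered only in a limited range of distances. The only outside result used in the proofs is the Ruppert--Seidel bound.

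\section{Preliminaries}

Put $\alpha=\theta/2$ and $\kappa=(\sqrt5-1)/2$. The cones of a point are bounded by the rays whose directions are multiples of $\theta$. Of two points in the same cone, the \emph{nearer} one has the smaller projection on the bisector. As usual, point sets are in general position: no two points lie on a line parallel to a cone boundary or perpendicular to a bisector. We write $|uv|$ for Euclidean distance, $|Q|$ for the length of a path $Q$, and $d(u,v)$ for the length of a shortest directed path. By~\cite{RS}, for $k\ge7$,
\begin{equation}\label{eq:RS}
d(u,v)\le \frac{|uv|}{1-2\sin\alpha}=(1+\theta+O(\theta^2))\,|uv|.
\end{equation}

Until Section~\ref{sec:five}, $k\to\infty$ within one residue class modulo $4$. Let $g=\frac12,\frac34,1,\frac14$ for $k\equiv0,1,2,3$, respectively, so that $\gamma=\max(g,1-g)$. Define
\begin{align*}
L_\I&=1+\theta+g\theta^2+\Big(\frac{g(1-g)}2-\frac1{24}\Big)\theta^3,\\
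L_\II&=1+\theta+(1-g)\theta^2-\Big(\frac{g(1-g)}2+\frac1{24}\Big)\theta^3.
\end{align*}
Let $L=L_\I$ if $g\ge\frac12$, and $L=L_\II$ if $g=\frac14$. Let $V_0=\kappa g^2$ if $g\in\{\frac12,\frac34\}$, $V_0=\frac12$ if $g=1$, and $V_0=\frac14$ if $g=\frac14$. In all four cases,
\[
L+V_0\theta^3=1+\theta+\gamma\theta^2+\beta\theta^3.
\]

A \emph{frame} consists of an origin $z$ and orthonormal vectors $\vm,\vn$, where $\vn$ is the direction of a cone bisector. A point $u$ has coordinates $X(u)=\langle u-z,\vm\rangle$ and $Y(u)=\langle u-z,\vn\rangle$. The direction $-\cos\varphi\,\vm+\sin\varphi\,\vn$ has \emph{inclination} $\varphi$. Since $\varphi=\pi/2$ is a bisector and $g\equiv\frac k4+\frac12\pmod 1$, the cone boundaries have inclinations in $(g+\mathbb Z)\theta$. For $\sigma\in g+\mathbb Z$, \emph{cone $\sigma$} of a point is the cone between inclinations $(\sigma-1)\theta$ and $\sigma\theta$. We put
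\[
G_\sigma=Y+X\tan\sigma\theta.
\]

The frame that \emph{follows cone $\sigma$} has the same origin and the vectors $\vn'=-\cos\varphi\,\vm+\sin\varphi\,\vn$ and $\vm'=\sin\varphi\,\vm+\cos\varphi\,\vn$, where $\varphi=(\sigma-\frac12)\theta$. Its coordinates are denoted $X',Y'$. If $\sigma=O(1)$ and $w$ has coordinates $(\ell',-b')$ in it, with $\ell'=O(\theta^2)$ and $b'=o(\theta^2)$, then
\begin{equation}\label{eq:change}
X(w)=b'+(\sigma-\tfrac12)\theta\ell'+o(\theta^3),\qquad G_\sigma(w)=\ell'+o(\theta^3).
\end{equation}

The destination will be $t=(0,0)$ and the source will be $s=(-\cos\psi,-\delta)$, where $\delta=\sin\psi$ and $0<\psi\le\alpha$. Any pair can be brought to this position by a similarity that preserves the family of cones. The ray from $s$ in direction $(1,0)$ is the \emph{axis}. It separates a cone $C^+$ above it, which contains $t$, from a cone $C^-$ below it. The other boundary of $C^\pm$ is its \emph{outer} boundary. Let $F^\pm$ be the frame with origin $t$, $\vn=(\cos\alpha,\pm\sin\alpha)$ and $\vm=(-\sin\alpha,\pm\cos\alpha)$. In a frame that follows a cone $\sigma=O(1)$ of $F^\pm$, we have $\vm'=(1,0)+O(\theta)$ and $\vn'=(0,\mp1)+O(\theta)$.

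In $F^\pm$, the source has coordinates $(\sin(\alpha\mp\psi),-\cos(\alpha\mp\psi))$. So if $v\in C^\pm$ has coordinates $(\ell,-b)$, with $b,\delta=O(\theta^2)$, then
\begin{equation}\label{eq:first}
|sv|\le1-b+O(\theta\delta+\theta^4),\qquad
\ell\le\theta-\frac{\theta^3}{24}\mp\delta-\frac{\theta b}2+O(\theta^4).
\end{equation}
Both are equalities if $v$ is on the outer boundary.

Two shapes of path will turn out to be extremal. Their parameters are
\[
(\sigma_\I,b_\I,U_\I)=(g,\,0,\,g),\qquad(\sigma_\II,b_\II,U_\II)=(g+1,\,g\theta^2,\,1).
\]

\begin{definition}
Let $J\in\{\I,\II\}$. Let $v\in C^\pm$ have coordinates $(\ell,-b)$ in $F^\pm$, and let $w$ have coordinates $(\ell',-b')$ in the frame that follows cone $\sigma_J$. Then $v,w$ are in \emph{configuration $J$} if $\delta$, $\ell-\theta$, $b-b_J$, $\ell'-U_J\theta^2$ and $b'$ are all $o(\theta^2)$.
\end{definition}

\begin{lemma}\label{lem:count}
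If $v,w$ are in configuration $J$ and $\sigma=\sigma_J$, then
\[
|sv|+(\ell-X(w))\sec\sigma\theta+G_\sigma(v)\le L_J\mp\delta-b'-2(b-b_J)+o(\theta^3),
\]
with equality if $v$ is on the outer boundary.
\end{lemma}
\begin{proof}
Up to $o(\theta^3)$, we have $\ell\sec\sigma\theta=\ell+\sigma^2\theta^3/2$ and $G_\sigma(v)=\sigma\theta^2-b$. By \eqref{eq:change} and \eqref{eq:first}, the left side is at most
\[
1+\theta+\sigma\theta^2-2b\mp\delta-b'+\Big(-\frac1{24}-\frac{b_J}{2\theta^2}+\frac{\sigma^2}2-\big(\sigma-\tfrac12\big)U_J\Big)\theta^3+o(\theta^3),
\]
with equality on the outer boundary. Now substitute the parameters.
\end{proof}

\section{Lower Bound}

\begin{lemma}\label{lem:lower}
We have $\rho_k\ge L+V_0\theta^3-o(\theta^3)$.
\end{lemma}
\begin{proof}
We use seven points $s,v^+,v^-,w^+,w^-,x,t$. Let $J=\I$ if $g\ge\frac12$ and $J=\II$ otherwise, and write $\sigma=\sigma_J$ and $U=U_J$. Fix a small $\epsilon>0$ and take the following parameters.
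\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccc}
g&\delta_0&\xi&a&c^+&c^-&h^+&h^-\\\hline
\frac12,\frac34&\epsilon&g^2/2&g^2-2\epsilon&\epsilon&\epsilon-\xi&\epsilon&g^2-\epsilon\\
1&\frac12&\epsilon&1-2\epsilon&\epsilon&\epsilon&\epsilon&1-\epsilon\\
\frac14&\frac12&\epsilon&1-2\epsilon&\epsilon&\epsilon&\frac14+\epsilon&\frac54-\epsilon
\end{array}
\]
Set $\delta=\delta_0\theta^3$ and $x=(\xi\theta^3,-a\theta^3)$. Place $v^\pm$ on the outer boundary of $C^\pm$ with $b=b_J+c^\pm\theta^3$. Place $w^\pm$ on the ray from $v^\pm$ of inclination $\sigma\theta$ in $F^\pm$, with $b'=h^\pm\theta^3$. We count $v^\pm$ as lying in $C^\pm$, and $w^\pm$ as lying in cone $\sigma$ of $v^\pm$. All other relations used below are strict, so an arbitrarily small perturbation realizes them in general position.

Since $G_\sigma(w^\pm)=G_\sigma(v^\pm)$, equation \eqref{eq:change} gives $\ell'=U\theta^2-c^\pm\theta^3+o(\theta^3)$. So $v^\pm,w^\pm$ are in configuration $J$. In the standard coordinates,
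\begin{equation}\label{eq:w}
w^\pm=\big(U\theta^2-c^\pm\theta^3,\ \pm(h^\pm+\sigma U)\theta^3\big)+o(\theta^3).
\end{equation}
We now rule out shortcuts.

\underline{Edges from $s$.} The point $t$ is in $C^+$ and is farther than $v^+$, as $c^+>0$. The point $x$ is in $C^-$, as $a>\delta_0$, and is farther than $v^-$, as $\xi+c^->0$. The points $w^\pm$ lie in $C^+\cup C^-$ and are farther still. So the only out-neighbours of $s$ are $v^\pm$.

\underline{Edges from $v^\pm$.} The directions to $t$ and $x$ have inclinations
\[
b_J/\theta+c^\pm\theta^2+O(\theta^3)\qquad\text{and}\qquad b_J/\theta+(c^\pm+\xi)\theta^2+O(\theta^3).
\]
In each row of the table, both lie in cone $\sigma$. Both points are farther than $w^\pm$, because $h^\pm>0$ and $h^\pm\pm a>0$. So there is no edge from $v^\pm$ to $x$ or $t$.

\underline{Edges from $w^\pm$.} In the frame that follows cone $\sigma$, the directions to $t$ and $x$ have inclinations $(h^\pm/U+o(1))\theta$ and $((h^\pm\pm a)/U+o(1))\theta$. In each row, $h^\pm/U$ and $(h^\pm\pm a)/U$ are strictly between $\sigma-1$ and $\sigma$. Hence $t$ and $x$ are in the same cone, and $x$ is nearer because $\xi>0$. So there is no edge from $w^\pm$ to $t$.

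It follows that $d(s,t)\ge|sv|+|vw|+|wx|+|xt|$ for some $v\in\{v^\pm\}$ and $w\in\{w^\pm\}$. We may assume that the signs agree. Indeed, by \eqref{eq:w}, switching to the $w$ of the opposite sign lengthens $vw$ by at least $2\sigma U\theta^3$ and shortens $wx$ by at most $\xi\theta^3$, up to $o(\theta^3)$, and $2\sigma U>\xi$.

For equal signs, $|vw|=(\ell-X(w))\sec\sigma\theta$ and $|wx|=G_\sigma(v)-\xi\theta^3+o(\theta^3)$. Lemma~\ref{lem:count} gives
\[
d(s,t)\ge L+\Big(\min_\pm\big(\mp\delta_0-h^\pm-2c^\pm\big)+\sqrt{\xi^2+a^2}-\xi\Big)\theta^3-o(\theta^3).
\]
As $\epsilon\to0$, the coefficient of $\theta^3$ tends to $\kappa g^2$, $\frac12$ and $\frac14$ in the three rows. Since $|st|=1$, the lemma follows.
\end{proof}

\section{Upper Bound}

This section completes the proof of our main theorem.

\begin{theorem}\label{thm:main}
As $k\to\infty$, we have $\rho_k=1+\theta+\gamma\theta^2+\beta\theta^3+o(\theta^3)$, where $\theta=2\pi/k$ and $\gamma,\beta$ are given in Table~\ref{tab}.
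\end{theorem}

By Lemma~\ref{lem:lower}, only the upper bound remains. Suppose it fails. Then there is a constant $V>V_0$ such that, for infinitely many $k$ in one residue class, some $\vec\Theta_k(P)$ has spanning ratio $\rho\ge L+V\theta^3$. We work along this sequence and pass to subsequences when needed. By \eqref{eq:RS}, $\rho=1+\theta+O(\theta^2)$. Let $s,t$ attain the ratio $\rho$, and normalize them as in Section 2. For every path $Q$ from $s$ to a vertex $u$,
\begin{equation}\label{eq:ind}
\rho\le|Q|+\rho|ut|=|Q|+|ut|+O(\theta|ut|).
\end{equation}

Call an edge $sv$ in $C^\pm$ \emph{admissible} if $v=(\ell,-b)$ in $F^\pm$ with $b\ge-o(\theta^2)$. The edge in $C^+$ is admissible, since $t\in C^+$ gives $b\ge0$.

\begin{lemma}\label{lem:edge}
We have $\delta=O(\theta^2)$, and every admissible edge has $\ell=\theta+O(\theta^2)$ and $b=O(\theta^2)$.
\end{lemma}
\begin{proof}
Put $\lambda=|sv|$ and $\omega=\angle vst$. Admissibility gives $\lambda\le1+O(\theta^2)<\rho$. By \eqref{eq:ind},
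\[
(1-\lambda/\rho)^2\le|vt|^2\le(1-\lambda)^2+\lambda\omega^2.
\]
This rearranges to $(1-1/\rho)(2-\lambda-\lambda/\rho)\le\omega^2$, and hence
\[
\theta+(2-\theta)(1-\lambda)\le\omega^2/\theta+O(\theta^2).
\]
So if $\omega\le\theta+O(\theta^2)$, then $\lambda=1+O(\theta^2)$ and $\omega=\theta+O(\theta^2)$.

In $C^+$ we have $\omega\le\max(\psi,\theta-\psi)=\theta-\psi$. Therefore $\psi=O(\theta^2)$. In $C^-$ we then have $\omega\le\theta+\psi=\theta+O(\theta^2)$. In both cases $v$ is within $O(\theta^2)$ of the point at distance $1$ along the outer boundary, which proves the lemma.
\end{proof}

Later legs of a path can consist of many edges. We control them with a variant of greedy routing that aims at a small set of vertices.

\begin{definition}[Run]
Fix a frame whose origin $z$ is a vertex. Let $u_0=(\ell,-b)$ be a vertex with $\ell>0$ and $b=O(\theta\ell)$. Assume that $u_0$ is the head of an edge in a cone $C$ with bisector $\vn$, and that $z$ is within $O(\theta\ell)$ of $C$. Let $Z\ni z$ be a set of vertices within $o(\theta\ell)$ of $z$. The \emph{run} from $u_0$ towards $Z$ repeatedly takes the edge in the cone of least inclination that meets $Z$. It stops at the first vertex $u_r$ with $X(u_r)<\theta^{1/4}\ell$. Its \emph{index} is the largest $\sigma$ such that it uses cone $\sigma$.
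\end{definition}

\begin{lemma}\label{lem:run}
A run of index $\sigma$ has the following properties, where $G=G_\sigma$.
\begin{enumerate}
\item[(a)] Its vertices have $Y=O(\theta\ell)$, its edges have inclination $O(\theta^{3/4})$, and $X(u_r)\ge-o(\theta\ell)$. Its length is at most $\ell-X(u_r)+o(\theta\ell)$.
\item[(b)] $G$ does not increase along it, and its length is at most
\[
(\ell-X(u_r))\sec\sigma\theta+o(1)\,(G(u_0)-G(u_r)).
\]
\item[(c)] If $\sigma<g$, then $Y(u_r)\le-b$. If $\sigma=g$, then $Y(u_r)\le g\theta\ell-b+o(\theta\ell)$. If $\sigma\ge1$, then $b\ge0$. If $\sigma>g$, then
\[
G(u_r)\le\min\{\ell,\ b\cot(\sigma-1)\theta\}\,\big(\tan\sigma\theta-\tan(\sigma-1)\theta\big),
\]
and so $Y(u_r)\le\min\{\theta\ell,\,b/(\sigma-1)\}+o(\theta\ell)$.
\end{enumerate}
In particular,
\begin{equation}\label{eq:offset}
Y(u_r)\le\max\big\{g\theta\ell-b,\ \min\{\theta\ell,\,b/g\}\big\}+o(\theta\ell),
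\end{equation}
and this is at most $b+\gamma\theta\ell+o(\theta\ell)$ when $b\ge-o(\theta\ell)$.
\end{lemma}
\begin{proof}
(a) Choose a constant $A$ such that $|Y|\le A\theta\ell$ at $u_0$ and on $Z$. We show by induction that $|Y(u_i)|\le A\theta\ell+2\theta(\ell-X(u_i))$. If this holds for some $i<r$, then the directions from $u_i$ to $Z$ have inclination $O(\theta^{3/4})$, and so does the edge $u_iu_{i+1}$. Put $\Delta_i=X(u_i)-X(u_{i+1})$, and let $z_i\in Z$ lie in the cone used. The segment $u_iz_i$ contains a point $p$ with the same projection on the bisector as $u_{i+1}$, and $|pu_{i+1}|\le2\theta\Delta_i$. This gives the induction step.

The segment $pu_{i+1}$ is perpendicular to the bisector, so $X(u_{i+1})\ge X(p)-o(\theta\ell)\ge-o(\theta\ell)$. Each edge has length $(1+O(\theta^{3/2}))\Delta_i$, which gives the length bound.

(b) An edge of inclination $\varphi\le\sigma\theta$ decreases $G$ by $\Delta_i(\tan\sigma\theta-\tan\varphi)$. Its length is $\Delta_i\sec\varphi$, and $\sec\varphi\le\sec\sigma\theta+O(\theta^{3/4})(\tan\sigma\theta-\tan\varphi)$ by the mean value theorem.

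(c) If $\sigma<g$, then $\sigma\le0$, so $Y$ does not increase. The case $\sigma=g$ follows from (a) and (b).

Next we claim that $u_j\in C$ for all $j<r$. The run cannot cross the boundary of $C$ on the side of $\vm$, since its edges point within $o(1)$ of $-\vm$. It cannot cross the other boundary, since $z$ is within $O(\theta\ell)$ of $C$, while $X(u_j)\ge\theta^{1/4}\ell$ and $Y(u_j)=O(\theta\ell)$. As $u_0$ is the nearest vertex in $C$, it follows that $Y(u_j)\ge-b$.

Let $\sigma\ge1$, and let $u_j$ use cone $\sigma$. By the choice of cones, the direction from $u_j$ to $z$ has inclination at least $(\sigma-1)\theta$. Thus
\[
X(u_j)\tan(\sigma-1)\theta\le-Y(u_j)\le b.
\]
This gives $b\ge0$, and also $G(u_r)\le G(u_j)\le X(u_j)(\tan\sigma\theta-\tan(\sigma-1)\theta)$. The remaining claims follow, since $\sigma>g$ means $\sigma-1\ge g$.
\end{proof}

From now on, $Z$ is the set of vertices within distance $\theta^{11/4}$ of $t$.

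\begin{lemma}\label{lem:second}
Let $sv$ be admissible, and let the run from $v$ towards $Z$ in $F^\pm$ end at $w$. Then $v,w$ are in a configuration $J$, where $J=\I$ requires $g\ge\frac12$ and $J=\II$ requires $g\le\frac12$. The run has index $\sigma_J$. Its last edge lies in cone $\sigma_J$ of its tail, and this cone contains $Z$.
\end{lemma}
\begin{proof}
Consider any run from the head of an admissible edge, in a translate of $F^\pm$ whose origin has $X=o(\theta^2)$ and $Y=O(\theta^2)$. We express its end $w$ in $F^\pm$. By Lemmas~\ref{lem:edge} and~\ref{lem:run}(a), $|wt|=O(\theta^{5/4})$ and $X(w)\ge-o(\theta^2)$. Hence \eqref{eq:first} and \eqref{eq:ind} give
\begin{equation}\label{eq:second}
\gamma\theta^2-o(\theta^2)\le(\ell-\theta)-b+|wt|-X(w)\le\mp\delta-b+|Y(w)|+o(\theta^2).
\end{equation}
Also $w\in C^+\cup C^-$, since $|wt|=o(\theta)$.

\underline{Step 1: $\delta=o(\theta^2)$.} Take the edge in $C^+$ and the run towards $Z$. If $w\in C^+$, then $Y(w)\ge-b$. With Lemma~\ref{lem:run}, this gives $|Y(w)|\le b+\gamma\theta^2+o(\theta^2)$, and \eqref{eq:second} gives the claim. Otherwise $w$ is below the axis. Its vertical coordinate $X(w)\cos\alpha+Y(w)\sin\alpha$ is then less than $-\delta$ but at least $-o(\theta^2)$, and the claim follows again.

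\underline{Step 2: no vertex lies well to the left of $t$.} Suppose some vertex has standard coordinates $z=(-a\theta^2,0)+o(\theta^2)$ for a constant $a>0$. Of the edges of $s$ in $C^+$ and $C^-$, take the one with the larger $b$. Since $z$ lies in one of these cones, $b\ge a\theta^2-o(\theta^2)$, so this edge is admissible. Run from its head towards $\{z\}$, with the origin moved to $z$. Lemma~\ref{lem:run} gives
\[
Y(w)+a\theta^2\le(b-a\theta^2)+\gamma\theta^2+o(\theta^2).
\]
On the other hand, $w$ is not nearer than the head of the edge in its own cone, and its $Y$-coordinates in $F^+$ and $F^-$ differ by $o(\theta^2)$. So $Y(w)\ge-b-o(\theta^2)$. Therefore $|Y(w)|-b\le\max(0,\gamma-2a)\theta^2+o(\theta^2)$, contradicting \eqref{eq:second}.

\underline{Step 3: the configuration.} Return to the run in the statement, and let $\sigma$ be its index. By \eqref{eq:second}, $|Y(w)|\ge b+\gamma\theta^2-o(\theta^2)$. If $Y(w)<0$, then $Y(w)<-b$, so $w$ is on the opposite side of the axis from $v$. This forces $X(w)=o(\theta^2)$ and contradicts Step 2. Hence
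\[
Y(w)-b\ge\gamma\theta^2-o(\theta^2).
\]
We compare this with Lemma~\ref{lem:run}(c). The case $\sigma<g$ is impossible. If $\sigma=g$, we get $\gamma=g$, $b=o(\theta^2)$ and $Y(w)=g\theta^2+o(\theta^2)$. If $\sigma>g$, then
\[
\gamma\theta^2-o(\theta^2)\le\min\{\theta^2,\,b/(\sigma-1)\}-b\le\max(0,2-\sigma)\,\theta^2.
\]
This forces $\sigma=g+1$, $\gamma=1-g$, $b=g\theta^2+o(\theta^2)$ and $Y(w)=\theta^2+o(\theta^2)$.

In both cases \eqref{eq:second} is tight up to $o(\theta^2)$. So $\ell=\theta+o(\theta^2)$ and $|wt|-X(w)=Y(w)+o(\theta^2)$, which gives $X(w)=o(\theta^2)$. Thus $v,w$ are in the stated configuration, and $G_\sigma(v)-G_\sigma(w)=o(\theta^2)$.

\underline{Step 4: the last edge.} Let it be $uw$, and put $\Delta=X(u)-X(w)$. For every $z\in Z$, the inclination of $uw$ exceeds that of $uz$ by $(1+o(1))Y(w)/\Delta>0$. No point of $Z$ lies in a lower cone than $uw$, so the cone of $uw$ contains $Z$. The difference of inclinations is therefore at most $\theta$, and so $\Delta=\Omega(\theta)$. If this cone were lower than $\sigma$, the edge would decrease $G_\sigma$ by $\Omega(\theta^2)$, contrary to Step 3.
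\end{proof}

Since $t$ lies in the last cone, $b'\ge0$. We can now bound the first two legs to third order.

\begin{lemma}\label{lem:third}
In Lemma~\ref{lem:second}, let $Q$ consist of $sv$ and the run. Put $B=2b$ if $J=\I$, and $B=0$ if $J=\II$. Then
\[
|Q|+\ell'\le L_J\mp\delta-b'-B+o(\theta^3).
\]
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_J$ and $\Gamma=G_\sigma(v)-G_\sigma(w)\ge0$. By \eqref{eq:change} and Lemmas~\ref{lem:count} and~\ref{lem:run}(b),
\[
|Q|+\ell'\le L_J\mp\delta-b'-2(b-b_J)-(1-o(1))\Gamma+o(\theta^3).
\]
This suffices if $J=\I$. If $J=\II$, put $e=\ell\tan g\theta-b$, so that $-2(b-b_\II)=2e+o(\theta^3)$. If $e\le0$, we are done. If $e>0$, put $T=\tan\sigma\theta-\tan g\theta$. Then $G_\sigma(v)=\ell T+e$, while Lemma~\ref{lem:run}(c) gives $G_\sigma(w)\le(\ell-e\cot g\theta)T$. Hence $\Gamma\ge(1+1/g-o(1))e\ge(3-o(1))e$, which outweighs the term $2e$.
\end{proof}

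We have $L_J=L$, except when $g=\frac12$ and $J=\II$, in which case $L_J=L-\theta^3/4$. Also $|wt|=\ell'+o(b')$. So \eqref{eq:ind} at $w$ gives
\begin{equation}\label{eq:small}
\pm\delta+(1-o(1))b'+B\le O(\theta^3).
\end{equation}
Suppose $b'=O(\theta^3)$, and let $z$ be a vertex with $|zt|=O(\theta^3)$. Then we can continue from $w$ with a run towards $\{z\}$, in the frame that follows cone $\sigma_J$, translated to $z$. Let $y$ be its end, and keep $t$ as the origin for $X'$ and $Y'$. By Lemma~\ref{lem:run}(a), $Y'(y)=O(\theta^3)$, $X'(y)\ge X'(z)-o(\theta^3)$ and $|yt|=O(\theta^{9/4})$. By \eqref{eq:ind},
\begin{equation}\label{eq:last}
L+V\theta^3\le L_J\mp\delta-b'-B+|yt|-X'(y)+o(\theta^3).
\end{equation}
We apply this inequality to two paths.

\medskip\noindent\textbf{The upper path.}
Start with the edge in $C^+$. Here $\delta,b',B\ge0$, so all three are $O(\theta^3)$ by \eqref{eq:small}. Take $z=t$, and call the end of the last run $x$. By \eqref{eq:last}, $|xt|-X'(x)\ge V\theta^3-o(\theta^3)$. As $Y'(x)=O(\theta^3)$, this forces $|xt|=O(\theta^3)$, so $x\in Z$. Passing to a subsequence, we may assume that $J$ is fixed and
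\[
\delta/\theta^3\to\delta_0,\qquad b'/\theta^3\to h^+,\qquad x/\theta^3\to(\xi,-a),\quad\text{with }\xi\ge0.
\]
Put $R=\sqrt{\xi^2+a^2}$ and $q=(L-L_J)/\theta^3\in\{0,\frac14\}$. Then
\begin{equation}\label{eq:up}
V\le-\delta_0-h^+-q+R-\xi.
\end{equation}
The last cone of Lemma~\ref{lem:second} contains $x$, so $a\ge-h^+$. Since $R-\xi\le|a|$ and $V>0$, we conclude that $a>\delta_0+h^+$. In particular, $x\in C^-$. Finally, \eqref{eq:offset} gives, with $U=U_J$,
\begin{equation}\label{eq:a}
a\le\max\{gU-h^+,\ \min\{U,h^+/g\}\},\qquad a-h^+\le\gamma U.
\end{equation}

\noindent\textbf{The lower path.}
Since $x\in C^-$, the source has an edge in $C^-$, and this edge has $b\ge-(\xi+o(1))\theta^3$. So it is admissible. By \eqref{eq:small}, we may assume that $b'/\theta^3\to h^-$ for this path. Its last cone in Lemma~\ref{lem:second} contains $x$, so $h^-\ge a>h^+$.

Take $z=x$ if $g\in\{\frac12,\frac34\}$, and $z=t$ otherwise. Let $y$ be the end of the last run, and let $E=\lim(|yt|-X'(y))/\theta^3$. If $|yt|/\theta^3\to\infty$, then $E=0$. Otherwise we may assume $y/\theta^3\to(y_1,y_2)$, and then $E=\sqrt{y_1^2+y_2^2}-y_1$. In that case $y\in Z$, so $y$ lies in the last cones of both paths. Hence $-h^-\le y_2\le h^+$, and so $|y_2|\le h^-$.

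\underline{Case $g=1$.} Lemma~\ref{lem:run}(c) gives $B\ge0$ for the lower path. Also $E\le h^-$, so \eqref{eq:last} gives $V\le\delta_0$. By \eqref{eq:up} and \eqref{eq:a}, $V\le a-h^+-\delta_0\le1-\delta_0$. Thus $V\le\frac12=V_0$.

\underline{Case $g\in\{\frac12,\frac34\}$.} Here $y_1\ge\xi$, so $E\le\sqrt{\xi^2+(h^-)^2}-\xi$. Also $-B\le(2\xi+o(1))\theta^3$. Since $\sqrt{\xi^2+h^2}-h$ is nonincreasing in $h$, inequality \eqref{eq:last} gives
\begin{equation}\label{eq:down}
V\le\delta_0-a+R+\xi.
\end{equation}
Put $\zeta=R-\xi$, so that $R+\xi=a^2/\zeta$, and put $\nu=a-h^+-q$. By \eqref{eq:a}, $\nu\le g^2$ in both configurations. By \eqref{eq:up}, $\zeta\ge V$ and $0\le a-\zeta\le\nu-V$. Adding \eqref{eq:up} and \eqref{eq:down}, we get
\[
2V\le\nu+\frac{(a-\zeta)^2}{\zeta}\le\nu+\frac{(\nu-V)^2}{V}.
\]
Hence $V^2+\nu V\le\nu^2$, and $V\le\kappa\nu\le\kappa g^2=V_0$.

\underline{Case $g=\frac14$.} Both paths are in configuration $\II$, so $U=1$ and $B=0$. Adding \eqref{eq:up} and \eqref{eq:last} gives
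\begin{equation}\label{eq:sum}
2V\le(a-h^+)+(E-h^-).
\end{equation}
As $E\le h^-$, we have $V\le\frac14$ unless $a-h^+>\frac12$. In that event \eqref{eq:a} gives $a\le\min\{1,4h^+\}$. So $a-h^+\le\frac34a$ and $\frac23<a\le1$.

We need a better bound on $E$. The last run of the lower path is greedy. For each of its vertices $u$ other than $y$, let $W(u)$ be the larger distance from $t$ to the two lines bounding the cone used at $u$. We claim $W(u')\le W(u)$ for consecutive such vertices $u,u'$. This is clear if they use the same cone, since the cones are then nested. Suppose $u'$ uses a higher cone; the other case is symmetric. The line through $u'$ parallel to the lower boundary at $u$ lies between that boundary and $t$. It makes an acute angle of at least $\theta$ with $u't$. Hence $W(u')\le|u't|\sin\theta\le W(u)$.

The vertex $y$ lies in the last cone used, whose boundaries have inclination $o(1)$. Therefore $E\le\limsup W(w)/\theta^3$. The direction from $w$ to $t$ has inclination $(h^-+o(1))\theta$, and $|wt|=(1+o(1))\theta^2$. For $\frac23<h^-<\frac54$, this gives
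\[
E\le\max\{h^--\tfrac14,\ \tfrac54-h^-\}.
\]
The same bound holds for $h^-\ge\frac54$, since always $W(w)\le(1+o(1))\theta^3$. Using $h^-\ge a$ in \eqref{eq:sum}, we obtain
\[
2V\le\tfrac34a+\max\{-\tfrac14,\ \tfrac54-2a\}\le\tfrac12.
\]
So $V\le\frac14=V_0$.

\medskip
In every case $V\le V_0$. This contradiction proves Theorem~\ref{thm:main}.\qed

\section{The Remaining Case of Five Cones}\label{sec:five}

This section is independent of the asymptotic analysis, and its notation is local.

\begin{theorem}\label{thm:five}
For every finite $P\subset\mathbb R^2$ in general position and all $s,t\in P$, the graph $\vec\Theta_5(P)$ satisfies $d(s,t)\le6000\,|st|$.
\end{theorem}

\subsection{Greedy edges}

Let $e_i=(\cos\frac{2\pi i}5,\sin\frac{2\pi i}5)$ for $i\in\mathbb Z_5$. Then $e_{i-1}+e_{i+1}=\kappa e_i$ and $\kappa^2=1-\kappa$. If $v-u=ae_i+be_{i+1}$ with $a,b\ge0$, define $D(u,v)=\max(a,b)$. We have $D(u,v)\le|uv|\le a+b$, and nearness in this cone is measured by $a+b$.

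Fix a destination $t$, and call $D(u)=D(u,t)$ the \emph{level} of $u$. The \emph{$i$-coordinates} of $u$ are the numbers $(a,b)$ with $t-u=ae_i+be_{i+1}$. The \emph{sector} $S_i$ consists of the points for which both are nonnegative. For $u\in S_i$, put $N(u)=a+b$. A point with $(i+1)$-coordinates $(a',b')$ has $i$-coordinates $(-b',a'+\kappa b')$.

Let $uv$ be a greedy edge towards $t$, where $u=(a,b)\in S_i$. The $i$-coordinates of $v$ are smaller than those of $u$, and their sum is nonnegative. So $v$ either stays in $S_i$ or \emph{crosses} into an adjacent sector. By reflection, it suffices to describe a crossing into $S_{i+1}$. For a point with $(i+1)$-coordinates $(a',b')$, put
\[
\mu=a'+\kappa b',\qquad\eta=a'-\kappa^2b',\qquad\text{so that}\qquad(a',b')=(\kappa^2\mu+\kappa\eta,\ \mu-\eta).
\]
Its $i$-coordinates are $(-b',\mu)$, and their sum is $\eta$. Therefore
\begin{equation}\label{eq:cross}
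\eta(v)\ge0,\qquad D(v)\le\mu(v)<b\le D(u),\qquad|uv|\le N(u)-\eta(v).
\end{equation}
A vertex $w\in S_{i+1}$ with $\mu(w)\le\mu(v)$ lies in the cone of $uv$. Since $v$ is nearest in that cone,
\begin{equation}\label{eq:empty}
w\in S_{i+1},\ \ \mu(w)\le\mu(v)\quad\Longrightarrow\quad\eta(w)\le\eta(v).
\end{equation}

Levels strictly decrease along greedy edges, so every greedy path reaches its destination. Call the head $v=(a',b')$ of a crossing edge an \emph{entry} if $b'\ge a'$. Its \emph{type} is its sector together with the side from which it is entered, so there are ten types. An entry of level $x$ has coordinates $(\kappa^2x+\eta,x)$, and $\mu=x+\eta$. By \eqref{eq:cross},
\begin{equation}\label{eq:drop}
\eta(v)\le D(u)-D(v)\ \text{ if $v$ is an entry},\qquad\kappa b'\le D(u)-D(v)\ \text{ otherwise}.
\end{equation}

\subsection{Skipping loops}

Let $K$ be the maximum of $d(u,v)/D(u,v)$ over all pairs of distinct vertices. It suffices to show $K\le6000$. Let $s,t$ attain the maximum, scale so that $D(s)=1$, and put $\epsilon=20/K$. Let $f_1,\dots,f_n$ be the entries on the greedy path from $s$ to $t$. Put $f_0=s$, $f_{n+1}=t$ and $D_q=D(f_q)$. \emph{Phase $q$} is the subpath from $f_q$ to $f_{q+1}$.

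\begin{lemma}\label{lem:skip}
If $u$ is a vertex of phase $q$ and $w$ is any vertex, then
\begin{equation}\label{eq:gain}
D(u,w)+D(w)\ge D_q-\epsilon.
\end{equation}
In particular, $D_q-D_{q+1}\le\epsilon$, and every entry has $\eta\le\epsilon$.
\end{lemma}
\begin{proof}
We first bound the length of a phase. An edge $u'v'$ that stays in its sector has length at most $N(u')-N(v')$. By \eqref{eq:cross}, a crossing edge has length at most $N(u')$, and also at most $N(u')-N(v')+(1+\kappa^2)b'$. If $v'$ is not an entry, the last term is at most $\sqrt5\,(D(u')-D(v'))$ by \eqref{eq:drop}. So phase $j$ has length at most $N(f_j)+\sqrt5\,(D_j-D_{j+1})$.

We have $N(f_0)\le2$, and $N(f_j)\le1+\kappa^2+D_{j-1}-D_j$ for $j\ge1$. Hence phase $0$ and any ten other phases have total length at most
\[
2+10(1+\kappa^2)+1+\sqrt5<20.
\]

Next, let $f_j$ and $f_l$ have the same type, with $j<l$. By \eqref{eq:cross}, $\mu(f_l)\le D_j=\mu(f_j)-\eta(f_j)$. By \eqref{eq:empty}, $\eta(f_l)\le\eta(f_j)$. So the differences $\Delta\mu=\mu(f_j)-\mu(f_l)$ and $\Delta\eta=\eta(f_j)-\eta(f_l)$ satisfy $0\le\Delta\eta\le\Delta\mu$. The vector $f_l-f_j$ has coefficients $\kappa^2\Delta\mu+\kappa\Delta\eta$ and $\Delta\mu-\Delta\eta$, both in $[0,\Delta\mu]$. Therefore
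\begin{equation}\label{eq:jump}
d(f_j,f_l)\le K\,\Delta\mu\le K(D_{j-1}-D_l).
\end{equation}
The outer inequality also holds when $j=l$.

Now walk from $s$ to $u$ along the greedy path, with one change. On reaching an entry $f_j$ with $j\le q$, go by a shortest path to the last entry $f_l$ of the same type with $l\le q$, and resume from there. Each type is handled at most once, so we use phase $0$ and at most ten other phases. The bounds \eqref{eq:jump} telescope, giving $d(s,u)\le20+K(1-D_q)$. Thus
\[
K=d(s,t)\le20+K(1-D_q)+K\,D(u,w)+K\,D(w),
\]
which is \eqref{eq:gain}. For the last claims, take $u=w=f_{q+1}$ and use \eqref{eq:drop}.
\end{proof}

\subsection{The levels at which a sector is entered}

By Lemma~\ref{lem:skip}, the levels of the entries leave no gap longer than $\epsilon$. The next lemma shows that each sector supplies only a limited range of levels.

\begin{lemma}\label{lem:window}
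Let the first entry into a sector $S$ have level $\Lambda$. There is an interval $I_S$ of length $7\epsilon$ such that every entry into $S$ has its level in
\[
[0,2\epsilon]\ \cup\ I_S\ \cup\ [0.72\Lambda-3\epsilon,\ \Lambda].
\]
\end{lemma}
\begin{proof}
Let $f=f_q$ be the first entry. By symmetry, $S=S_1$ and $f$ enters from $S_0$. We use $1$-coordinates, in which $f=(\kappa^2\Lambda+\eta(f),\Lambda)$. Let $w$ be a later entry into $S$ whose level $x$ satisfies $2\epsilon<x<0.72\Lambda-3\epsilon$. In particular, $\Lambda>6\epsilon$.

Suppose $w$ enters from $S_2$. Then $w=(x,\kappa^2x+\eta_w)$ with $0\le\eta_w\le\epsilon$. In the coordinates of $f$,
\[
\mu(w)=(1+\kappa^3)x+\kappa\eta_w<\Lambda\le\mu(f).
\]
So \eqref{eq:empty} gives $(1-\kappa^4)x-\kappa^2\eta_w\le\epsilon$. This implies $x\le\epsilon/\kappa<2\epsilon$, a contradiction.

Hence $w=(a,x)$, where $a=\kappa^2x+\eta_w$ and $0\le\eta_w\le\epsilon$. Note that
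\begin{equation}\label{eq:ax}
a+x\le(1+\kappa^2)x+\epsilon<\Lambda-3\epsilon.
\end{equation}
Let $zz'$ be the first edge after $f$ that leaves $S$, and write $z=(p,p')$. Both ends belong to phase $q$, so their levels are in $[\Lambda-\epsilon,\Lambda]$. We have $p\le\kappa^2\Lambda+\epsilon<\Lambda-\epsilon$. A crossing into $S_0$ would give $D(z')<p$ by \eqref{eq:cross}, so $z'\in S_2$. Also $p'=D(z)$.

\underline{Case: $z'$ is an entry.} Then $\eta(z')\le\epsilon<a+x$, so $w$ would be nearer than $z'$ if it were in the cone of $zz'$. It is therefore outside that cone. Since $x<p'$, this means $a>p$. We have
\[
w-z=\big(p'-x-\kappa(a-p)\big)e_2+(a-p)e_3,
\]
and both coefficients are positive by \eqref{eq:ax}. So \eqref{eq:gain}, applied to $z$ and $w$, gives
\[
\max\{p'-\kappa(a-p),\ a-p+x\}\ge\Lambda-\epsilon.
\]
The second term is too small, by \eqref{eq:ax}. As $p'\le\Lambda$, we get $p<a\le p+\epsilon/\kappa$.

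\underline{Case: $z'$ is not an entry.} Let $(a',b')$ be its $2$-coordinates. Then $a'=D(z')$, and $b'\le\epsilon/\kappa$ by \eqref{eq:drop}. We have
\[
w-z'=(a'-x-\kappa a)e_2+(a+b')e_3,
\]
again with positive coefficients. So \eqref{eq:gain}, applied to $z'$ and $w$, gives
\[
\max\{a'-\kappa a,\ a+b'+x\}\ge\Lambda-\epsilon.
\]
The second term is again too small, and we get $0\le a\le\epsilon/\kappa$.

The edge $zz'$ does not depend on $w$. So in either case $a$ lies in a fixed interval of length $\epsilon/\kappa$. Therefore $x=(a-\eta_w)/\kappa^2$ lies in a fixed interval of length $(1+1/\kappa)\epsilon/\kappa^2<7\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
By Lemma~\ref{lem:skip}, every number in $(0,1]$ lies in $[D_q-\epsilon,D_q]$ for some $q\le n$. Put $\phi(y)=0.72y-4\epsilon$. By Lemma~\ref{lem:window}, the interval $[0,1]$ is covered by $[1-\epsilon,1]$, by $[0,2\epsilon]$, by at most five intervals of length $8\epsilon$, and by at most five intervals $[\phi(\Lambda),\Lambda]$ with $\Lambda\le1$.

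Remove the intervals of the last kind from $[0,1]$ in decreasing order of $\Lambda$. Each newly removed part lies below everything removed before it. So if the remaining length is $y$ before a step, that step removes at most $y-\phi(y)$. After all these steps, the remaining length is at least $\phi^5(1)\ge0.193-11.6\epsilon$. The other intervals have total length at most $43\epsilon$, so $0.193\le54.6\epsilon$. Therefore $K=20/\epsilon<6000$.
\end{proof}

\end{document}
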